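# The Hochschild cohomology ring of deformed preprojective algebras of type $\mathbb L_n$ over a commutative ring

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the Hochschild cohomology ring of every deformed preprojective algebra of type $\mathbb L_n$ over an arbitrary commutative ring. The same formulas cover the stable Auslander algebras of the curve singularities of type $\mathbb A_{2n-1}$. We deduce a presentation of $HH^*(P(\mathbb L_n))$ over the integers. We also complete the classification of the deformed algebras, over an algebraically closed field, up to derived equivalence and up to stable equivalence of Morita type.

Classification Code: 16E40, 16G20.

## 1. Introduction

Let $K\neq0$ be a commutative ring and let $n\ge1$. Let $Q$ be the quiver with vertices $1,\dots,n$, a loop $\epsilon$ at $1$, and arrows $a_i:i\to i+1$ and $\bar a_i:i+1\to i$ for $i<n$. Paths are composed from left to right, and $a_n=\bar a_n=0$. Fix a monic quadratic polynomial $q\in K[X]$ and a multiple $g$ of $q$ such that $g/q$ is invertible modulo $q$. We study $\Lambda=KQ/I$, where $I$ is generated by
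$$\rho_1=g(\epsilon)-a_1\bar a_1,\qquad \rho_i=\bar a_{i-1}a_{i-1}-a_i\bar a_i\quad(2\le i\le n),\qquad q(\epsilon)^n .$$
Replacing $a_i$ by $(-1)^ia_i$ gives the customary signs. The family includes the following algebras.

- For $g=q=X^2$ one gets the preprojective algebra $P(\mathbb L_n)$.
- For $q=X^2$ and $g\in X^2+X^3K[X]$ one gets the *deformed preprojective algebras of type $\mathbb L_n$* of Białkowski, Erdmann and Skowroński [BES1].
- For $g=q=X^2-X$ and $K$ a field, one gets the stable Auslander algebra of a curve singularity of type $\mathbb A_{2n-1}$ (Remark 3.2).

The ring $HH^*(P(\mathbb L_n))$ is known over fields. It was found by Eu [Eu] in characteristic zero, by Andreu Juan [AJ] in characteristic different from $2$, and by Andreu Juan and Saorín [AS] in characteristic $2$. For Dynkin types, Eu and Schedler [ES] computed the cohomology over $\mathbb Z$.

Proper deformations appear in characteristic $2$. Let $L_n^{(r)}$, for $1\le r\le n$, be the algebra given by $q=X^2$ and $g=X^2+X^{2r+1}$, so that $L_n^{(n)}=P(\mathbb L_n)$. Over an algebraically closed field, a deformed preprojective algebra of type $\mathbb L_n$ is isomorphic to $P(\mathbb L_n)$ if the characteristic is not $2$, and to some $L_n^{(r)}$ if it is $2$ [BES2, Theorem 2]. Holm and Zimmermann [HZ] separated many of the $L_n^{(r)}$ up to derived equivalence, but their theorem leaves undecided the pairs $\{r,r'\}=\{n-2l,n-2l+1\}$ with $l\geq1$.

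Our purpose is to compute $HH^*(\Lambda)$ for all $K$, $q$ and $g$. We first fix some notation, which is justified in Sections 2 and 3.

The element $x=\sum_ia_i\bar a_i$ is central and generates a subalgebra $C\cong K[x]/(x^n)$. The algebra $E=e_1\Lambda e_1\cong K[X]/(q^n)$ is free over $C$ on $1,\epsilon$. Let $\sigma$ be the conjugation of this quadratic $C$-algebra. Let $\pi:E\to K$ be the coefficient of $\epsilon$ in the $K$-basis $\{x^a,x^a\epsilon:0\le a<n\}$. Put
$$\Delta=\epsilon-\sigma(\epsilon),\qquad g(X)-x=(X-\epsilon)(X-\sigma(\epsilon))V(X),\qquad U=V(\epsilon)\in E^\times,$$
$$L=\{v\in E: g'(\epsilon)v\in xC\},\qquad \zeta=x^{n-2}\epsilon\Delta .$$
For $v\in L$, let $\kappa(v)\in K$ be the coefficient of $x$ in $g'(\epsilon)v$. If $n=1$, we set $\zeta=0$ and $\kappa=0$.

Let $Z$ be the centre of $\Lambda$ and let $T=\Lambda/[\Lambda,\Lambda]$. The elements
$$\omega_i=x^{n-i}\bar a_{i-1}\cdots\bar a_1\epsilon a_1\cdots a_{i-1}$$
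are central. For $f\in E$, define central elements $\omega_1(f)=x^{n-1}f$ and $\omega_i(f)=\pi(f)\omega_i$ for $i\ge2$.

Each class in $T$ has a *standard representative* $c=c_1+\sum_{j\ge2}c_je_j$, with $c_1\in E$ and $c_j\in K\subseteq E$ for $j\geq2$. We obtain $\sigma c$ by conjugating $c_1$. With $m_{ij}=n+1-\max(i,j)$ and $\mu_{ij}=\min(i,j)$, put
$$\langle c,c'\rangle=\sum_{i,j}m_{ij}c_jc'_i\in E,\qquad \{c,c'\}=\sum_{i,j\ge2}m_{ij}(\mu_{ij}-1)c_jc'_i\in K,\qquad c^\flat=\sum_j\binom{m_{1j}}2c_j\in E,$$
$$W(v,c)=\sum_{i,j}m_{ij}\,\omega_i(vc_j)\in Z,\qquad W'(c)=\sum_{i,j\ge2}m_{ij}(\mu_{ij}-1)c_j\,\omega_i\in Z .$$

**Theorem 1.1.** *For all $K,n,q,g$ as above, the graded commutative algebra $HH^*(\Lambda)$ has the following description.*

*a) Generators. We have $HH^0(\Lambda)=Z$, and there are isomorphisms of $Z$-modules*
$$\begin{aligned}
y&:L\to HH^1(\Lambda),& z&:T/\Delta E\to HH^2(\Lambda),\\
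t&:\{m\in Z:\Delta m=0\}\to HH^3(\Lambda),\qquad& \gamma&:E/\Delta Z\to HH^4(\Lambda),\\
\eta&:\{c\in T:W(\Delta,c)=0\}\to HH^5(\Lambda).
\end{aligned}$$
*There is $h\in HH^6(\Lambda)$ such that multiplication by $h$ from $HH^i(\Lambda)$ to $HH^{i+6}(\Lambda)$ is bijective for $i>0$, and is surjective with kernel $W(\Delta,T)$ for $i=0$.*

*b) Relations. For all arguments in the domains given in a):*

$$y(v)y(v')=z(Uvv'),\qquad y(v)\gamma(v')=\eta(Uvv'),\qquad \gamma(v)\gamma(v')=z(Uv\sigma(v'))h;\tag{i}$$

$$\begin{gathered}y(v)t(m)=\gamma(mv),\qquad z(c)t(m)=\eta(mc),\qquad t(m')t(m)=mm'h,\\ \gamma(v)t(m)=y(mv)h,\qquad \eta(c)t(m)=z(mc)h;\end{gathered}\tag{ii}$$

$$\begin{aligned}
y(v)z(c)&=-t\big(W(v,c)+\kappa(v)W'(c)\big),\\
y(v)\eta(c)&=-\big(W(v,c)+\kappa(v)W'(c)+\kappa(v)\omega_1(\Delta c^\flat)\big)h,\\
\gamma(v)z(c)&=-W(v,\sigma c)h,\\
\gamma(v)\eta(c)&=t\big(W(v,\sigma c)\big)h;
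\end{aligned}\tag{iii}$$

$$\begin{aligned}
z(c)z(c')&=-\gamma\big(U^{-1}x^{n-1}\langle c,c'\rangle+\{c,c'\}\zeta\big),\\
z(c)\eta(c')&=-y\big(U^{-1}x^{n-1}\langle\sigma c,c'\rangle\big)h,\\
\eta(c)\eta(c')&=-\gamma\big(U^{-1}x^{n-1}\langle c,c'\rangle+\{c,c'\}\zeta+\pi(\Delta c'_1c^\flat)\zeta\big)h .
\end{aligned}\tag{iv}$$

These fifteen formulas give every product of two classes of degrees between $1$ and $5$. Together with a), they determine the ring. The next two theorems are consequences.

**Theorem 1.2.** *Suppose that $2$ is not a zero divisor in $K$, for instance $K=\mathbb Z$. Put $\ell_{ij}=m_{ij}(2\mu_{ij}-1)$. Then $HH^*(P(\mathbb L_n))$ has the following presentation as a graded commutative algebra, where $1\le i,j\le n$.*

*a) Generators: $x,\omega_i$ in degree $0$; $y$ in degree $1$; $z_0,z_j$ in degree $2$; $t_j$ in degree $3$; $\gamma,\gamma'$ in degree $4$; $h$ in degree $6$.*

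*b) Relations:*

1. $x^n=x\omega_i=xz_j=xt_j=0$ *and* $2z_0=2\gamma'=2\omega_ih=0$.
2. $\omega_i\omega_j=\omega_iy=\omega_iz_0=\omega_it_j=\omega_i\gamma'=0$, $\ \omega_iz_j=\delta_{ij}x^{n-1}z_0$, $\ \omega_i\gamma=\delta_{i1}x^{n-1}\gamma'$.
3. $y^2=yz_0=yt_j=y\gamma'=z_0^2=z_0t_j=z_0\gamma'=t_it_j=t_j\gamma'=\gamma'^2=0$.
4. $yz_j=-\sum_i\ell_{ij}t_i$, $\ z_iz_j=-\ell_{ij}x^{n-1}\gamma$, $\ z_0z_j=m_{1j}x^{n-1}\gamma'$, $\ z_it_j=\delta_{ij}x^{n-1}y\gamma$.
5. $z_j\gamma=-m_{1j}x^{n-1}h$, $\ z_j\gamma'=\sum_im_{ij}\omega_ih$, $\ z_0\gamma=\sum_im_{i1}\omega_ih$.
6. $t_j\gamma=\delta_{1j}x^{n-1}yh$, $\ \gamma^2=z_1h$, $\ \gamma\gamma'=z_0h$.

**Theorem 1.3.** *Let $K$ be a field of characteristic $2$. Then*
$$\dim HH^i(L_n^{(r)})=\begin{cases}2n&\text{if } i\equiv0,5\pmod 6,\\ n+r&\text{otherwise.}\end{cases}$$
*If $L_n^{(r)}$ and $L_{n'}^{(r')}$ are derived equivalent, or stably equivalent of Morita type, then $(n,r)=(n',r')$. Hence, over any algebraically closed field, each of these two relations coincides with isomorphism on the deformed preprojective algebras of type $\mathbb L$.*

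**Remark 1.4.** If $2$ is invertible, then $z_0$, $\gamma'$ and $\omega_ih$ vanish in Theorem 1.2. Multiplying $z_j$ and $t_j$ by $(-1)^{j-1}$, one recovers the products of [AJ]. The two main theorems of that paper correspond to the two possible ranks of $(\ell_{ij})$ over a field. We do not consider the Batalin–Vilkovisky structure, which [Eu] determines in characteristic zero.

Several ingredients have precedents. The resolution in 3.2 has the shape used in [ESn], [BES1] and [BES2]. For $q=X^2$ over a field, a basis, the centre, the commutator space and the symmetry of $\Lambda$ are in [HZ]; see also [BES2]. The device of deducing products of degree two classes from products with a degree one class is used in [AJ]. Al-Kadi [AK] used $HH^2$ to separate derived equivalence classes in type $\mathbb D_4$. Here we express the products as traces, which removes the need for explicit liftings of cocycles, and we use base change to detect torsion.

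Section 2 contains general lemmas. Section 3 gives a matrix model of $\Lambda$, its resolution and a small cochain complex. Section 4 computes the cohomology modules, and Section 5 computes the products.

## 2. Preliminaries

### 2.1. A quadratic extension

Let $O$ be the $q$-adic completion of $K[X]$, and write $\epsilon$ for the image of $X$. Make $O$ an algebra over $S=K[[x]]$ by $x\mapsto g(\epsilon)$. Then $x$ is not a zero divisor, $xO=q(\epsilon)O$, and $O/xO$ is $K$-free on $1,\epsilon$. By completeness, $O$ is $S$-free on $1,\epsilon$.

Write $\epsilon^2=s\epsilon-\nu$ with $s,\nu\in S$. The conjugation is the $S$-algebra involution $\sigma(\epsilon)=s-\epsilon$, so $\Delta=2\epsilon-s$. The polynomial $g(X)-x\in S[X]$ vanishes at $\epsilon$, hence equals $(X^2-sX+\nu)V(X)$ for some $V\in S[X]$. Modulo $x$ we have $V=g/q$, so $U=V(\epsilon)$ is a unit. The data of the introduction are the reductions of these modulo $x^n$, and they commute with every change of ground ring.

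Let $g[X_0,\dots,X_k]$ denote the divided difference of $g$. It is obtained by replacing each $X^d$ by the sum of all monomials of degree $d-k$ in $X_0,\dots,X_k$. We have $g[\epsilon,X]=(X-\sigma\epsilon)V(X)$ and $g[\epsilon,\sigma\epsilon,X]=V(X)$. Therefore
$$g[\epsilon,\epsilon]=g'(\epsilon)=\Delta U,\qquad g[\epsilon,\sigma\epsilon]=0,\qquad g[\epsilon,\epsilon,\sigma\epsilon]=U,\qquad g[\epsilon,\epsilon,\epsilon]=U+\Delta V'(\epsilon).\tag{1}$$

### 2.2. Cup products with a derivation

In this subsection $\Lambda=KQ/I$ is any algebra which is projective over $K$ and for which $I/I^2$ is generated by elements $\rho_i\in e_iIe_i$, one for each vertex. Put
$$P=\bigoplus_i\Lambda e_i\otimes e_i\Lambda,\qquad P'=\bigoplus_{a:i\to j}\Lambda e_i\otimes e_j\Lambda .$$
We use the standard exact sequence
$$0\to I/I^2\to P'\to P\to\Lambda\to0,$$
obtained by computing $\mathrm{Tor}^{KQ}_*(\Lambda,\Lambda)$. Its first map is induced by the derivation $KQ\to P'$ which sends each arrow to the corresponding generator.

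Let $N$ be the kernel of the surjection $P\to I/I^2$, $e_i\otimes e_i\mapsto\rho_i$, and let $R:P\to P'$ be the composite map. We get an exact sequence
$$0\to N\to P\xrightarrow{R}P'\to P\to\Lambda\to0.\tag{2}$$

All bar cochains are taken relative to $KQ_0$, and $d$ is their differential. Choose a $KQ_0$-bimodule section $\lambda\mapsto\tilde\lambda$ of $KQ\to\Lambda$. Lift the cocycle $(\lambda,\lambda')\mapsto\tilde\lambda\tilde\lambda'-\widetilde{\lambda\lambda'}\in I/I^2$ to a $2$-cochain $F$ with values in $P$. Then $\theta=[dF]\in HH^3(\Lambda,N)$ is, up to sign, the class of (2).

Let $\Gamma$ be an algebra containing $\Lambda$. An element $c\in\bigoplus e_i\Gamma e_i$ defines a map $\hat c:P\to\Gamma$, $u\otimes w\mapsto ucw$. If $\hat c(N)=0$, we write $[c]\in HH^2(\Lambda,\Gamma)$ for the class of $\hat cF$.

**Lemma 2.1.** *Let $D,D':\Lambda\to\Gamma$ be derivations vanishing on $KQ_0$, and suppose $\hat c(N)=0$.*

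1. *Define $G:KQ\to\Gamma$ on paths by $G(\alpha_1\cdots\alpha_k)=\sum_{i<j}\alpha_1\cdots D(\alpha_i)\cdots D'(\alpha_j)\cdots\alpha_k$. Then $D\cup D'=[\sum_iG(\rho_i)]$.*
2. *The map $\Psi:P\to\Gamma$, $u\otimes w\mapsto D(u)cw$, restricts to a bimodule map on $N$, and $D\cup[c]=\Psi_*\theta$.*

*Proof.* 1) We have $G(ww')=G(w)w'+wG(w')+D(w)D'(w')$. So $G$ induces a bimodule map on $I/I^2$. The same identity shows that $G(\tilde\lambda\tilde\lambda'-\widetilde{\lambda\lambda'})$ differs from $D(\lambda)D'(\lambda')$ by the coboundary of $\lambda\mapsto G(\tilde\lambda)$.

2) We have $\Psi(\lambda p\lambda')=\lambda\Psi(p)\lambda'+D(\lambda)\hat c(p)\lambda'$ for $p\in P$. This gives the first assertion, and also $d(\Psi F)=\Psi\circ dF-D\cup\hat cF$. ∎

We also use Gerstenhaber's theorem [G]: for any bimodule $M$, classes $\alpha\in HH^i(\Lambda)$ and $\beta\in HH^j(\Lambda,M)$ satisfy $\alpha\beta=(-1)^{ij}\beta\alpha$.

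## 3. The algebra $\Lambda$

### 3.1. A basis and a symmetrizing form

We return to the algebra of the introduction. The relations $\rho_i$ alone imply that $x$ is central, that $xe_1=g(\epsilon)$, and that
$$x^ke_i=a_i\cdots a_{i+k-1}\bar a_{i+k-1}\cdots\bar a_i .$$
In particular they imply $x^{n+1-i}e_i=0$, and hence $g(\epsilon)^n=0$. Since $q^n\in(g^n,q^{2n})$ in $K[X]$, the $\rho_i$ generate $I/I^2$.

Let $p_{ij}$ be the shortest path from $i$ to $j$, and put $p'_{ij}=p_{i1}\epsilon p_{1j}$.

**Proposition 3.1.**

1. *$e_i\Lambda e_j$ is free over $K[x]/(x^{m_{ij}})$ on $p_{ij},p'_{ij}$.*
2. *$\sigma$ extends to an automorphism of $\Lambda$ fixing all $e_i,a_i,\bar a_i$.*
3. *There is a linear form $\varphi:\Lambda\to K$ such that $(\lambda,\lambda')\mapsto\varphi(\lambda\lambda')$ is a symmetric perfect pairing. It satisfies $\varphi\sigma=-\varphi$, $\varphi(\omega_i)=1$, and $\varphi(x^{n-1}f)=\pi(f)$ for $f\in E$.*

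*Proof.* In a path, replace each subpath $a_k\bar a_k$ or $\bar a_ka_k$ by the central element $x$. This leaves a power of $x$ times $p_{ij}$ or $p_{i1}\epsilon^dp_{1j}$. By 2.1, $\epsilon^d$ is a $K[x]$-combination of $e_1$ and $\epsilon$. So $p_{ij},p'_{ij}$ generate $e_i\Lambda e_j$ over $K[x]$, and $x^{m_{ij}}$ kills them.

For $1\le i,j\le n+1$, put
$$A_{ij}=Sx^{i-\mu_{ij}}\oplus Sx^{i-1}\epsilon\subseteq O .$$
Comparing exponents gives $A_{ij}A_{jl}\subseteq A_{il}$, and $A_{i,n+1}A_{n+1,j}=x^{m_{ij}}A_{ij}$ for $i,j\le n$. Hence $A=(A_{ij})_{i,j\le n}$ is a subalgebra of $M_n(O)$, and $J=(x^{m_{ij}}A_{ij})$ is an ideal of $A$.

Send $\epsilon$, $a_i$ and $\bar a_i$ to the matrices whose only nonzero entries are, respectively, $\epsilon$ at $(1,1)$, $1$ at $(i,i+1)$ and $x$ at $(i+1,i)$. This defines a homomorphism $\Lambda\to A/J$. It sends $p_{ij}$ and $p'_{ij}$ to $x^{i-\mu_{ij}}$ and $x^{i-1}\epsilon$ at $(i,j)$. So it is an isomorphism, which proves 1). For 2), apply $\sigma$ entrywise.

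Let $\varphi$ be the coefficient of $x^{n-1}\epsilon$ in the matrix trace. It vanishes on $J$ and on commutators, and it satisfies the three equalities in 3). For $a,b<m_{ij}$ we have
$$\varphi(x^{a+b}p_{ij}p_{ji})=0,\qquad \varphi(x^{a+b}p_{ij}p'_{ji})=\varphi(x^{a+b}p'_{ij}p_{ji})=\delta_{a+b,\,m_{ij}-1}.$$
So the pairing between $e_i\Lambda e_j$ and $e_j\Lambda e_i$ is perfect. ∎

Let $B$ be the $K$-basis formed by the $x^ap_{ij}$ and $x^ap'_{ij}$, and let $\{b^*:b\in B\}$ be its dual basis. The dual basis of $\{\sigma(b)\}$ is $\{-\sigma(b^*)\}$. Hence, for every $K$-linear $f:\Lambda\to\Lambda$ and every $c'\in\Lambda$,
$$\sum_b\sigma(b)\otimes\sigma(b^*)=-\sum_bb\otimes b^*,\qquad \varphi\Big(c'\sum_bf(b)b^*\Big)=\mathrm{Tr}\big(\lambda\mapsto c'f(\lambda)\big).\tag{3}$$

**Remark 3.2.** Let $K$ be a field and put $O_i=S+x^iO$. Then $A_{ij}=\mathrm{Hom}_{O_n}(O_{j-1},O_{i-1})$. So $\Lambda$ is the stable endomorphism algebra of the sum of the overrings $O_0,\dots,O_{n-1}$ of the double point $O_n$. For $q=X^2-X$ this double point has type $\mathbb A_{2n-1}$. Its stable Auslander algebra is studied in [BES3] as the mesh algebra of type $\mathbb C_n$. The proofs below do not use this interpretation.

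**Lemma 3.3.** *$T$ has basis $\{e_i,\ x^a\epsilon\}$ and $Z$ has basis $\{\omega_i,\ x^a\}$, where $1\le i\le n$ and $0\le a<n$. The form $\varphi$ pairs $Z$ and $T$ perfectly. If $m\in Z$ and $\Delta m=0$, then $\sigma(m)=-m$.*

*Proof.* Elements of $e_i\Lambda e_j$ with $i\neq j$ are commutators. Modulo commutators with the arrows $a_k,\bar a_k$, we have
$$x^{a+1}e_i\equiv x^{a+1}e_{i+1}\equiv\dots\equiv x^{a+1}e_n=0,\qquad x^ap'_{ii}\equiv x^{a+i-1}\epsilon .$$
So the first family spans $T$.

The $\omega_i$ commute with $\epsilon$ and are killed on both sides by the other arrows, so they are central. Moreover,
$$\varphi(\omega_ie_j)=\delta_{ij},\qquad \varphi(x^ae_j)=0,\qquad \varphi(x^{a+b}\epsilon)=\delta_{a+b,n-1}.$$
The matrix pairing the two families is therefore invertible. Since $\varphi$ identifies $Z$ with $\mathrm{Hom}_K(T,K)$, both families are bases.

Finally, write $m=f+\sum\lambda_i\omega_i$ with $f\in C$ and $\lambda_i\in K$. Then $m+\sigma(m)=2f+\lambda_1sx^{n-1}$. This is the coefficient of $\epsilon$ in $\Delta m\in C\oplus C\epsilon$. ∎

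In particular, the kernel of $E\to T$ is $xC$. For standard $c,c'$, the definitions give
$$\varphi(W(v,c)c')=\pi(v\langle c,c'\rangle),\qquad \varphi(W'(c)c')=\{c,c'\},\qquad \varphi(\omega_1(f)c')=\pi(fc_1').\tag{4}$$

### 3.2. The projective resolution of $\Lambda$

Let $\Gamma=\Lambda\oplus\Lambda\tau$, where $\tau^2=1$ and $\tau\lambda=\sigma(\lambda)\tau$.

**Proposition 3.4.** *The assignment $\tau\mapsto\sum_b\sigma(b)\otimes b^*$ defines an isomorphism of bimodules $\Lambda\tau\cong N$.*

*Proof.* Identify $u\otimes w\in\Lambda e_i\otimes e_j\Lambda$ with the map $\Lambda e_j\to\Lambda e_i$, $\lambda\mapsto u\varphi(w\lambda)$. Then $P=\bigoplus_i\mathrm{End}_K(\Lambda e_i)$, and the proposed map sends $u\tau$ to $\lambda\mapsto u\sigma(\lambda)$. It is a bimodule map. Evaluation at $1$ shows that it is split injective over $K$.

For $f\in P$, the components of $R(f)$ at $a_i$ and $\bar a_i$ are, up to sign,
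$$\lambda\mapsto f(\lambda\bar a_i)-f(\lambda)\bar a_i,\qquad \lambda\mapsto f(\lambda a_i)-f(\lambda)a_i .$$
If $g=\sum g_dX^d$, the component at $\epsilon$ is $\lambda\mapsto\sum_{k,l}g_{k+l+1}f(\lambda\epsilon^l)\epsilon^k$. For $f=\sigma$ the first two components vanish. The last one is $\sigma(\lambda)g[\epsilon,\sigma\epsilon]$, which is zero by (1). Thus $\Lambda\tau$ embeds in $N$ as a $K$-direct summand.

It remains to compare ranks. The adjacency matrix $\mathcal A$ of $Q$ satisfies
$$(2I_n-\mathcal A)(m_{ij})=I_n .\tag{5}$$
Let $\mathbf d$ be the vector with entries $d_i=\operatorname{rk}\Lambda e_i=\operatorname{rk}e_i\Lambda=2\sum_jm_{ij}$. Then
$$2\operatorname{rk}P-\operatorname{rk}P'=\mathbf d^{\mathsf T}(2I_n-\mathcal A)\mathbf d=2\sum_id_i=2\operatorname{rk}\Lambda .$$
Sequence (2) splits over $K$, so $N$ is finitely generated projective of rank $\operatorname{rk}\Lambda$. Hence $N=\Lambda\tau$. ∎

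Put $H^i_+=HH^i(\Lambda)$ and $H^i_-=HH^i(\Lambda,\Lambda\tau)$. We work in the associative ring $HH^*(\Lambda,\Gamma)=H^*_+\oplus H^*_-$. It contains $\theta\in H^3_-$, and we define $h=\theta^2$.

**Corollary 3.5.** *Right multiplication by $\theta$, from $H^i_\pm$ to $H^{i+3}_\mp$, is bijective for $i>0$. For $i=0$ it is surjective, and its kernel on $HH^0(\Lambda,\Gamma)$ consists of the elements $\sum_b\sigma(b)cb^*\tau$ with $c\in\bigoplus e_j\Gamma e_j$. Moreover,*
$$\theta\beta=(-1)^{i+1}\beta\theta\qquad(\beta\in H^i_-).\tag{6}$$

*Proof.* Up to sign, the cup product with $\theta$ is the equivalence $-\otimes_\Lambda\Lambda\tau$ followed by Yoneda composition with (2). The first assertions are thus dimension shifting. In degree zero, $m$ is in the kernel exactly when the map $N\to\Gamma$, $\tau\mapsto m\tau$, extends to $P$.

For (6), note that $\beta\theta\in H_+^{i+3}$. Hence $\theta\beta\theta=(-1)^{i+1}\beta\theta\theta$, and we may cancel $\theta$ on the right. ∎

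### 3.3. A small cochain complex

Apply $\mathrm{Hom}_{\Lambda^e}(-,\Lambda\tau^k)$, for $k=0,1$, to $P\to P'\to P$, and omit the factor $\tau^k$ from the notation. We obtain
$$Y_0\longrightarrow E\oplus Y_1\longrightarrow Y_0,\qquad Y_0=\bigoplus_ie_i\Lambda e_i,\quad Y_1=\bigoplus_{a:i\to j,\ a\ne\epsilon}e_i\Lambda e_j .\tag{7}$$
The components involving $E$ are $c\mapsto(\epsilon-\sigma^k\epsilon)e_1c$ and $v\mapsto g[\epsilon,\sigma^k\epsilon]v$. The other two do not depend on $k$:
$$\alpha_0(c)=(ac-ca)_a,\qquad \alpha_1((w_a)_a)=\sum_i\big([\bar a_i,w_{a_i}]-[a_i,w_{\bar a_i}]\big).$$

**Lemma 3.6.** *The sequence $0\to Z\to Y_0\xrightarrow{\alpha_0}Y_1\xrightarrow{\alpha_1}Y_0\to T\to0$ is exact.*

*Proof.* We have $\alpha_1\alpha_0(c)=[c,g(\epsilon)]=0$. The reductions in the proof of Lemma 3.3 show that $\operatorname{Coker}\alpha_1=T$. Now $Y_0$, $Y_1$ and $T$ are free of ranks $n^2+n$, $2(n^2-n)$ and $2n$. So the image and the kernel of $\alpha_1$ are direct summands of rank $n^2-n$.

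Under $\varphi$, the map $\alpha_0$ is the transpose of $\alpha_1$, up to signs on the summands of $Y_1$. Its kernel is therefore $Z$, and its image is a direct summand of rank $n^2-n$. That image must equal $\operatorname{Ker}\alpha_1$. ∎

By (1) and Lemma 3.6, the complex (7) has the same cohomology as
$$Z\xrightarrow{\ 0\ }E\xrightarrow{\ \Delta U\ }T\quad(k=0),\qquad\qquad Z\xrightarrow{\ \Delta\ }E\xrightarrow{\ 0\ }T\quad(k=1).\tag{8}$$
Thus $H^0_-=\{m\tau:m\in Z,\ \Delta m=0\}$, and the classes of degree one are as follows.

- Evaluation at $\epsilon$ gives $H^1_+\cong L$. For $v\in L$, write $g'(\epsilon)v=x\tilde\kappa$, where $\tilde\kappa\in C$ has constant term $\kappa(v)$. The corresponding class is represented by the derivation
$$D_v(\epsilon)=v,\qquad D_v(a_i)=0,\qquad D_v(\bar a_i)=\tilde\kappa\bar a_i .$$
- We have $H^1_-\cong E/\Delta Z$. The class of $v\in E$ is represented by the derivation $D^-_v$ which sends $\epsilon$ to $v\tau$ and the other arrows to $0$.

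Write $D_v^-(\lambda)=\partial_v(\lambda)\tau$. The map $\partial_v$ is $C$-linear, kills $p_{ij}$, and sends $p'_{ij}$ to $p_{i1}vp_{1j}$. Since $\sigma(p'_{ij})=sx^{\mu_{ij}-1}p_{ij}-p'_{ij}$, we have $\partial_v\sigma=-\partial_v$.

## 4. The Hochschild cohomology modules

The following traces give the remaining differentials, and later the products.

**Lemma 4.1.** *Let $c,c'$ be standard. For a $K$-linear $f:\Lambda\to\Lambda$, let $\operatorname{tr}(f)$ be the trace of $\lambda\mapsto c'f(\lambda)c$. Then*
$$\operatorname{tr}(\sigma)=0,\qquad \operatorname{tr}(\mathrm{id})=\pi(\Delta\langle c,c'\rangle),\qquad \operatorname{tr}(\partial_v)=\pi(v\langle c,c'\rangle)\quad(v\in E).$$
*For $v\in L$ we have*
$$\operatorname{tr}(D_v\sigma)=-\pi(v\langle c,c'\rangle)-\kappa(v)\{c,c'\}.$$
*If in addition $W(\Delta,c)=0$, then*
$$\operatorname{tr}(D_v)=\pi(v\langle c,c'\rangle)+\kappa(v)\{c,c'\}+\kappa(v)\pi(\Delta c'_1c^\flat).$$

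*Proof.* All these operators preserve each $x^ae_i\Lambda e_j$. So it suffices to add their traces on the layers
$$x^ae_i\Lambda e_j/x^{a+1}e_i\Lambda e_j\qquad(0\le a<m_{ij}),$$
which have bases $x^ap_{ij},\,x^ap'_{ij}$. Fix a layer, and put $w=c'_ic_j$ and $\mu=\mu_{ij}$.

If $\mu=1$, the layer is a copy of $E/xE$. Multiplication by $c'$ and $c$ acts on it as multiplication by $w$, and $\partial_v$ acts as $f\mapsto v\pi(f)$. The traces of $w\sigma$, $w$ and $w\partial_v$ are
$$0,\qquad\pi(\Delta w),\qquad\pi(vw).$$
The first two are checked on $w=1$ and $w=\epsilon$, and the third is the trace of a map factoring through $K$.

If $\mu\ge2$, then $w$ is a scalar, while $\sigma$ and $\partial_v$ act as $\operatorname{diag}(1,-1)$ and $\operatorname{diag}(0,\pi(v))$. As $\pi(\Delta)=2$, the same three values result. Summing over the layers gives the first three formulas.

We have $D_v(x)=\tilde\kappa x$. The paths $p_{ij}$ and $p'_{ij}$ contain $i-\mu$ and $i-1$ barred arrows, respectively. So on the layer
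$$D_v=\kappa(v)(a+i-\mu)\,\mathrm{id}+\kappa(v)(\mu-1)\operatorname{diag}(0,1)+\partial_v .\tag{9}$$
Composing with $\sigma$ and using $\partial_v\sigma=-\partial_v$ gives the fourth formula.

Suppose now that $W(\Delta,c)=0$. Pairing with $e_i$ gives $\sum_jm_{ij}\pi(\Delta c_j)=0$ for all $i$. By (5), $\pi(\Delta c_j)=0$ for all $j$. So the first term of (9) contributes to $\operatorname{tr}(D_v)$ only for $i=1$, and its total contribution is
$$\kappa(v)\sum_j\sum_{a<m_{1j}}a\,\pi(\Delta c'_1c_j)=\kappa(v)\pi(\Delta c'_1c^\flat).$$
The other two terms of (9) contribute $\kappa(v)\{c,c'\}$ and $\pi(v\langle c,c'\rangle)$. ∎

**Proposition 4.2.** *Part a) of Theorem 1.1 holds with $h=\theta^2$ and*
$$y(v)=D_v,\qquad z(c)=[c],\qquad t(m)=(m\tau)\theta,\qquad \gamma(v)=D_v^-\theta,\qquad \eta(c)=[c\tau]\theta .$$

*Proof.* By (8), the final cokernels of (7) are $T/\Delta E$ for $k=0$ and $T$ for $k=1$. The module $H^2_\pm$ consists of those classes in the corresponding cokernel whose cochains vanish on $N$. Restriction to $N$ kills coboundaries, so it suffices to evaluate it on standard $c$.

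For $k=0$, the value at $\tau$ is $m=\sum\sigma(b)cb^*$. Since $m\tau\in H^0_-$, we have $m\in Z$. By (3) and Lemma 4.1, $m$ pairs to zero with $T$, so $m=0$.

For $k=1$, the value at $\tau$ is $-\sum bcb^*\tau$ by (3), and $\sum bcb^*$ is central. By (3), (4) and Lemma 4.1, this central element is $W(\Delta,c)$.

Thus $H^2_+\cong T/\Delta E$ and $H^2_-\cong\{c\in T:W(\Delta,c)=0\}$. Also, multiplication by $\theta$ is injective on $H^0_-$ and has kernel $W(\Delta,T)$ on $H^0_+$. The result now follows from Corollary 3.5 and 3.3. ∎

**Corollary 4.3.** *Let $K$ be a field of characteristic $p\geq0$, and let $i>0$.*

1. *Let $p=2$ and $q=X^2$. Define $r\in\{1,\dots,n\}$ by $g'(\epsilon)E=\epsilon^{2r}E$. Then $\dim HH^i(\Lambda)$ is $2n$ if $i\equiv0,5\pmod6$, and is $n+r$ otherwise.*
2. *Let $g=q=X^2-X$. If $i\equiv0,5\pmod6$, then $\dim HH^i(\Lambda)$ is $2n-2$ when $p=2$, and is $n$ when $p$ is an odd divisor of $n$. In all other cases it is $n-1$.*

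*Proof.* 1) The integer $r$ exists because $g'$ involves only positive even powers of $X$. Here $\Delta=s\in C$ and $\Delta E=x^rE$, so $\Delta C=x^rC$. Both $\Delta U:E\to T$ and $\Delta:Z\to E$ therefore have rank $n-r$, and $W(\Delta,-)=0$. The result follows because $Z$, $E$ and $T$ have dimension $2n$.

2) Here $\Delta^2=1+4x$ is a unit of $E$, so the same two maps have rank $n+1$. This settles degrees $1$ to $4$. Degrees $5$ and $6$ both have the dimension of $\operatorname{Ker}W(\Delta,-)$.

This kernel contains the $n-1$ elements $x^a\epsilon$ with $0<a<n$. Modulo these, (4) and (5) show that it is defined in $E/xE\oplus K^{n-1}$ by the equations
$$\pi(\Delta c_j)=0\quad(1\le j\le n),\qquad \sum_jm_{1j}c_j=0 .$$
If $p\neq2$, they say that $c_j=0$ for $j\ge2$, that $c_1\in K\Delta$, and that $nc_1=0$. If $p=2$, they say that all $c_j$ lie in $K$ and satisfy one linear equation, which is nonzero since $m_{1n}=1$. ∎

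## 5. The ring structure of $HH^*(\Lambda)$ and proof of the main theorems

We compute the products of classes of degree at most two in $HH^*(\Lambda,\Gamma)$, and then multiply by powers of $\theta$.

**Lemma 5.1.** *We have*
$$D_vD_{v'}=[Uvv'],\qquad D_vD^-_{v'}=[Uvv'\tau],\qquad D^-_vD^-_{v'}=[Uv\sigma(v')].$$
*For $m\tau,\,m'\tau\in H_-^0$ we have*
$$\begin{gathered}D_v(m\tau)=D^-_{mv},\qquad [c](m\tau)=[mc\tau],\\ (m'\tau)(m\tau)=-mm',\qquad D^-_v(m\tau)=-D_{mv},\qquad [c\tau](m\tau)=-[mc].\end{gathered}$$

*Proof.* All our derivations kill the $a_i$. So only the term $g(\epsilon)$ of $\rho_1$ contributes in Lemma 2.1(1). If the two derivations send $\epsilon$ to $v\tau^k$ and $v'\tau^l$, its contribution is
$$g[\epsilon,\sigma^k\epsilon,\sigma^{k+l}\epsilon]\,v\,\sigma^k(v')\,\tau^{k+l}.$$
The first three formulas follow from (1), since $\Delta E$ vanishes in $H^2_+$.

Write $m=f+\sum\lambda_i\omega_i$ with $f\in C$. For $v\in L$ we have $x\tilde\kappa fe_1=Uv\Delta m=0$, so $\tilde\kappa f\in Kx^{n-1}$. Hence $D_v(\bar a_i)m=\tilde\kappa f\bar a_i=0$, which gives $D_v(m\tau)=D^-_{mv}$. The formula for $[c](m\tau)$ is immediate. The last three follow from $\tau m\tau=\sigma(m)=-m$. ∎

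**Lemma 5.2.** *Whenever the classes on the left are defined,*
$$\begin{aligned}
D_v[c]&=-\big((W(v,c)+\kappa(v)W'(c))\tau\big)\theta,\\
D_v[c\tau]&=-\big(W(v,c)+\kappa(v)W'(c)+\kappa(v)\omega_1(\Delta c^\flat)\big)\theta,\\
D_v^-[c]&=-W(v,\sigma c)\,\theta,\\
D^-_v[c\tau]&=-\big(W(v,\sigma c)\tau\big)\theta .
\end{aligned}$$

*Proof.* By Lemma 2.1(2) and Proposition 3.4, for any of our derivations $D$ we have
$$D[c\tau^k]=\Big(\sum_bD(\sigma b)\,c\tau^k\,b^*\tau\Big)\theta,$$
and the element in parentheses lies in $HH^0(\Lambda,\Gamma)\subseteq Z\oplus Z\tau$. By (3) and $\partial_v\sigma=-\partial_v$, in the four cases this element is
$$\sum D_v(\sigma b)cb^*\tau,\qquad-\sum D_v(b)cb^*,\qquad-\sum\partial_v(b)\sigma(c)b^*,\qquad-\sum\partial_v(b)\sigma(c)b^*\tau .$$
An element of $Z$ is determined by its pairings with the standard elements $c'$. By (3), these pairings are traces computed in Lemma 4.1. Comparing them with (4) gives the result. ∎

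Over a ring, the pairing between $L$ and $E/\Delta Z$ may be degenerate. The next lemma remedies this. For a commutative $K$-algebra $K'$, let $L(K')$ be the module $L$ attached to $\Lambda\otimes K'$.

**Lemma 5.3.** *Let $u\in E$. If $\varphi(Uvu)=0$ for every $K'$ and every $v\in L(K')$, then $u\in\Delta Z$.*

*Proof.* Put $M=E/\Delta Z$, and let $K'=K\oplus M$ with $M^2=0$. The pairing $\varphi(Uvw)$ on $E$ is perfect. So there is $v\in E\otimes M$ such that $w\mapsto\varphi(Uvw)$ is the projection $E\to M$.

For $m\in Z$ we get $\varphi(g'(\epsilon)vm)=\varphi(Uv\Delta m)=0$. By Lemma 3.3, $g'(\epsilon)v$ vanishes in $T\otimes K'$, that is, $v\in L(K')$. The hypothesis now says that $u$ projects to zero. ∎

**Lemma 5.4.** *Whenever the classes on the left are defined,*
$$\begin{aligned}
[c][c']&=-D^-_u\theta,&u&=U^{-1}x^{n-1}\langle c,c'\rangle+\{c,c'\}\zeta,\\
[c][c'\tau]&=-D_u\theta,&u&=U^{-1}x^{n-1}\langle\sigma c,c'\rangle,\\
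[c\tau][c'\tau]&=D^-_u\theta,&u&=U^{-1}x^{n-1}\langle c,c'\rangle+\big(\{c,c'\}+\pi(\Delta c'_1c^\flat)\big)\zeta .
\end{aligned}$$

*Proof.* We use the identities
$$\pi(vf)=\varphi(Uv\cdot U^{-1}x^{n-1}f)\quad(v,f\in E),\qquad \kappa(v)=\varphi(Uv\zeta)\quad(v\in L).\tag{10}$$
The second holds because $Uv\zeta=x^{n-1}\tilde\kappa\epsilon$.

By Corollary 3.5, we can write $[c][c']=-D^-_w\theta$ with $w\in E$. Multiply on the left by $D_v$, where $v\in L$. The class $[c']$ is central, so Lemmas 5.1 and 5.2 give
$$\big[(W(v,c)+\kappa(v)W'(c))c'\tau\big]\theta=[Uvw\tau]\theta .$$
Cancel $\theta$ and apply $\varphi$, which is defined on $H^2_-\subseteq T$. By (4) and (10),
$$\varphi(Uvw)=\pi(v\langle c,c'\rangle)+\kappa(v)\{c,c'\}=\varphi(Uvu).$$
All our constructions commute with extension of scalars. So the equality $[c][c']=-D_w^-\theta$ persists over every $K'$, and the last display holds for every $v\in L(K')$. Lemma 5.3 gives $w-u\in\Delta Z$, which proves the first formula.

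For the third, write $[c\tau][c'\tau]=D^-_w\theta$. Lemma 5.2 gives $D_v[c\tau]=-m\theta$ with $m=W(v,c)+\kappa(v)W'(c)+\kappa(v)\omega_1(\Delta c^\flat)$. By (6), $\theta[c'\tau]=-[c'\tau]\theta$. Multiplying by $D_v$ therefore gives $\varphi(Uvw)=\varphi(mc')=\varphi(Uvu)$. This again holds over every $K'$, and Lemma 5.3 applies.

For the second, write $[c][c'\tau]=-D_w\theta$ with $w\in L$. Multiply on the left by $D^-_v$, where now $v\in E$ is arbitrary. Using (6) and $D^-_vD_w=-D_wD^-_v$, we get
$$[W(v,\sigma c)c'\tau]\theta=[Uvw\tau]\theta .$$
Hence $\varphi(Uvw)=\pi(v\langle\sigma c,c'\rangle)=\varphi(Uvu)$ for all $v\in E$, and so $w=u$. ∎

**PROOF OF THEOREM 1.1.** Part a) is Proposition 4.2. Let $\alpha\in H^2_+$, $\beta\in H^*_-$ and $\beta'\in H^j_-$. By Gerstenhaber's theorem and (6),
$$(\beta\theta)\alpha=\beta\alpha\theta,\qquad(\beta\theta)(\beta'\theta)=(-1)^{j+1}\beta\beta'h .$$
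Apply these rules to the definitions in Proposition 4.2. Then Lemma 5.1 gives (i) and (ii), Lemma 5.2 gives (iii), and Lemma 5.4 gives (iv). ∎

**PROOF OF THEOREM 1.2.** Here $\epsilon^2=xe_1$, $\sigma(\epsilon)=-\epsilon$, $\Delta=2\epsilon$ and $U=1$. For $n\ge2$ we also have $\kappa(\epsilon)=2$ and $\zeta=2x^{n-1}$. Put
$$y=y(\epsilon),\quad z_0=z(\epsilon),\quad z_j=z(e_j),\quad t_j=t(\omega_j),\quad\gamma=\gamma(e_1),\quad\gamma'=\gamma(\epsilon),$$
so that $y\gamma=\eta(\epsilon)$. We have $W(\Delta,e_j)=2\sum_im_{ij}\omega_i$ and $W(\Delta,C\epsilon)=0$. Since $2$ is not a zero divisor and $(m_{ij})$ is invertible, Theorem 1.1 a) gives
$$\begin{aligned}
HH^1&=Cy,& HH^2&=\bigoplus_jKz_j\oplus(C/2C)z_0,& HH^3&=\bigoplus_jKt_j,\\
HH^4&=C\gamma\oplus(C/2C)\gamma',& HH^5&=Cy\gamma,& HH^6&=Ch\oplus\bigoplus_i(K/2K)\omega_ih .
\end{aligned}$$
Relations 1 and 2 express the $Z$-module structures. Relations 3 to 6 are obtained by substituting the chosen arguments in Theorem 1.1 b). So the algebra $\mathcal H$ with the stated presentation maps onto $HH^*(\Lambda)$.

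Let $\mathcal V\subseteq\mathcal H$ be the $K[h]$-span of
$$x^a,\quad\omega_i,\quad x^ay,\quad z_j,\quad x^az_0,\quad t_j,\quad x^a\gamma,\quad x^a\gamma',\quad x^ay\gamma\qquad(0\le a<n).$$
The relations show that $\mathcal V$ contains every product of two generators and is stable under $x$ and $y$. It therefore contains $y(\gamma\xi)$ for every generator $\xi$. So $\mathcal V$ is stable under all generators, and $\mathcal V=\mathcal H$.

By the displayed decompositions and periodicity, all $K[h]$-linear relations among the images of these spanning elements follow from $2z_0=2\gamma'=2\omega_ih=0$. These relations hold in $\mathcal H$, so the map is injective. ∎

**PROOF OF THEOREM 1.3.** For $L_n^{(r)}$ we have $g'=X^{2r}$. The dimensions are thus given by Lemma 3.3 and Corollary 4.3(1).

A derived equivalence preserves Hochschild cohomology [R]. A stable equivalence of Morita type between finite-dimensional symmetric algebras preserves $HH^i$ for $i>0$ (see [P], [KLZ]), and our algebras are symmetric by Proposition 3.1. Now $\dim HH^5=2n$ determines $n$, and then $\dim HH^2=n+r$ determines $r$. The last assertion follows from the classification in [BES2, Theorem 2], recalled in the introduction. ∎
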